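\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cstar}{\mathbb{C}^*}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tef}{transcendental entire function}

\begin{document}

\title[Completely invariant Fatou components]{Completely invariant Fatou components and weak spiders' webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1970 Baker stated that a {\tef} has at most one completely invariant Fatou component. His proof has a gap, and the assertion on which it rests is now known to be false, even for real functions and for functions in the Eremenko--Lyubich class. We prove Baker's statement for both these classes, for all functions with a finite asymptotic value or with a curve to infinity in the Julia set, and for all transcendental self-maps of the punctured plane. In fact, such a function cannot have a completely invariant Fatou component together with another attracting or parabolic basin.

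The question remains open for a general entire function, but we show that in any counterexample every closed, connected, unbounded subset of the Julia set is a weak spider's web.
\end{abstract}
\maketitle

\section{Introduction}
Suppose that $f$ is a {\tef}. The \emph{Fatou set} $F(f)$ is the largest open set on which the iterates of $f$ form a normal family, its components are the \emph{Fatou components}, and the \emph{Julia set} is $J(f) := \C \setminus F(f)$. Background on these sets can be found in \cite{Be93}. A Fatou component $V$ is \emph{invariant} if $f(V) \subset V$, and \emph{completely invariant} if $f^{-1}(V) = V$.

A rational map can have two completely invariant Fatou components, as $z \mapsto z^2$ shows. This paper is about the corresponding question for transcendental maps.
\begin{question}
\label{q1}
Can a {\tef} have more than one completely invariant Fatou component?
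\end{question}
Baker \cite{Ba70} gave a negative answer in 1970. His argument makes no use of iteration. It purports to show that two disjoint simply connected domains cannot both have connected preimage under a {\tef}. Many years later Duval noticed a gap in this argument, and Rempe-Gillen and Sixsmith \cite{RS19} showed that the gap cannot be filled. They proved that there are infinitely many disjoint simply connected domains each of which has connected preimage under $z \mapsto e^z + z$. They also gave such an example in the \emph{Eremenko--Lyubich class} $\B$, which consists of the {\tef}s with a bounded set of singular values.

On the other hand, it is shown in \cite{RS19} that Baker's conclusion does hold if there are only finitely many singular values, and also under various assumptions on the two domains, such as the accessibility of suitable boundary points. To our knowledge, Question~\ref{q1} has remained open even in the class $\B$.

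Our main result answers Question~\ref{q1} in the class $\B$, and in several other classes. By a \emph{curve to infinity} we mean a continuous map $\Gamma : [0,\infty) \to \C$ such that $\Gamma(t) \to \infty$ as $t \to \infty$.
\begin{theorem}
\label{theo:main}
Suppose that $f$ is a {\tef}, and that at least one of the following holds.
\begin{enumerate}[(a)]
\item The function $f$ is bounded on a curve to infinity. (This is the case if $f \in \B$, or if $f$ has a finite asymptotic value.)\label{it:bounded}
\item The function $f$ is real; that is, $f(\R) \subset \R$.\label{it:real}
\item Either $J(f)$ or $F(f)$ contains a curve to infinity.\label{it:curve}
\item The set $J(f)$ is invariant under a non-trivial translation.\label{it:periodic}
\end{enumerate}
If $V$ is a completely invariant Fatou component, and $U \ne V$ is a Fatou component of period $p$, then $f^p$ is injective on $U$. In particular, $f$ has at most one completely invariant Fatou component.
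\end{theorem}
Thus $U$ can only be a Siegel disc or a univalent Baker domain. The injectivity of $f$ on the other components also goes back to Baker \cite{Ba75}, whose approach was similar to that of \cite{Ba70}. The two examples from \cite{RS19} mentioned above satisfy (\ref{it:real}) and (\ref{it:bounded}) respectively, so Theorem~\ref{theo:main} cannot be proved from the connectedness of the preimages alone.

In the punctured plane $\Cstar := \C \setminus \{0\}$ no extra hypothesis is needed. Recall that a \emph{transcendental self-map of $\Cstar$} is a holomorphic map $f : \Cstar \to \Cstar$ with essential singularities at both $0$ and $\infty$.
\begin{theorem}
\label{theo:cstar}
Suppose that $f$ is a transcendental self-map of $\Cstar$, and that $V$ is a completely invariant Fatou component. Then $V$ separates $0$ from $\infty$, and $f^p$ is injective on every other Fatou component of period $p$. In particular, $V$ is the only completely invariant Fatou component.
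\end{theorem}
The final statement here appears in \cite{Hi94}. Our proof is independent of that paper.

Both results follow from a theorem that applies to all {\tef}s. A closed, connected, unbounded set is called a \emph{weak spider's web} if it meets every curve to infinity; compare \cite{ORS}. This is a very restrictive property.
\begin{definition}[Barrier]
A \emph{barrier} for a {\tef} $f$ is a closed, connected, unbounded set which meets no periodic Fatou component of $f$, and which is not a weak spider's web.
\end{definition}
\begin{theorem}
\label{theo:barrier}
Suppose that $f$ is a {\tef} with a barrier, and that $V$ is a completely invariant Fatou component. Then $f^p$ is injective on every other Fatou component of period $p$.
\end{theorem}
We do not settle Question~\ref{q1} for functions without a barrier. Theorem~\ref{theo:barrier} shows, however, that a positive answer would need a function for which \emph{every} closed, connected, unbounded subset of the Julia set is a weak spider's web.

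We prove Theorem~\ref{theo:barrier} by estimating how much one domain winds around another.
\begin{definition}[Spiralling]
Suppose that $U, V \subset \C$ are disjoint simply connected domains, that $a \in U$, and that $\theta$ is a continuous branch of $\arg(z-a)$ on $V$. We say that $V$ \emph{spirals around} $U$ if $\theta$ is unbounded on some bounded subset of $V$.
\end{definition}
This does not depend on the choice of $a$; see Observation~\ref{obs:base}. Our next result can be seen as a corrected form of Baker's assertion. It implies that if two disjoint simply connected domains both have connected preimage under a {\tef}, then each spirals around the other.
\begin{theorem}
\label{theo:spiral}
Suppose that $g$ is a non-constant entire function, that $U$ and $V$ are disjoint simply connected domains, and that $g^{-1}(V)$ is connected. Let $a \in U$, let $N \in \N$, and let $B$ be an open disc which is centred at $a$ and meets $V$. If some component of $g^{-1}(U)$ contains at least $2N$ solutions of $g(z) = a$, counted with multiplicity, then each continuous branch of $\arg(z-a)$ on $V$ takes two values on $V \cap B$ which differ by at least $2\pi N$.
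\end{theorem}
Our final result shows that iteration rules out this behaviour. Recall that periodic Fatou components of a {\tef} are simply connected \cite[Theorem 3.1]{Ba84}.
\begin{theorem}
\label{theo:nospiral}
Suppose that $f$ is a {\tef} with a barrier, that $U$ and $V$ are distinct invariant Fatou components, and that $f$ is not injective on $U$. Then $V$ does not spiral around $U$.
\end{theorem}
The method of proof of Theorem~\ref{theo:nospiral} comes from the work of Evdoridou, Mart\'i-Pete and Sixsmith on spiders' webs in the punctured plane \cite[Section 5]{EMS}. They show that a long curve which avoids a certain invariant set has a subcurve whose image is again long. Repeating this step produces orbits that cannot exist. We run the same scheme in the punctured plane $\C \setminus \{a\}$, but we measure a curve by its change of argument, rather than by the ratio of the moduli of its points. The idea of applying the argument principle to a closed curve that is built from two lifts of one arc is Baker's \cite{Ba70}. \\

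\noindent
\textbf{Structure.} Theorem~\ref{theo:spiral} is proved in Section~\ref{S:spiral}, and Theorem~\ref{theo:nospiral} in Section~\ref{S:nospiral}. In Section~\ref{S:main} we combine these to obtain Theorem~\ref{theo:barrier}, and then deduce Theorem~\ref{theo:main}. Section~\ref{S:cstar} deals with the punctured plane. \\

\noindent
\textbf{Notation.} We write $D(z,r)$ for the open disc with centre $z$ and radius $r$. Apart from curves to infinity, curves are compact unless stated otherwise, and an \emph{arc} is a simple curve. If $\gamma$ is a curve which does not meet $a$, then $\Delta_a(\gamma)$ denotes the change of $\arg(z-a)$ along $\gamma$.

\section{Proof of Theorem~\ref{theo:spiral}}
\label{S:spiral}
Outside the segment $[a,c]$, the function $(z-a)/(z-c)$ has a continuous argument with values in $(-\pi,\pi)$. This gives the following.
\begin{observation}
\label{obs:base}
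Suppose that $a$ and $c$ are joined by a polygonal path with $k$ edges, and that the curve $\gamma$ does not meet this path. Then $|\Delta_a(\gamma) - \Delta_c(\gamma)| \leq 2\pi k$.
\end{observation}
We say that a curve is \emph{liftable} for an entire function $g$ if it contains no critical value of $g$, and every branch of $g^{-1}$ defined near one of its points can be continued along the whole curve. We need a version of Gross's star theorem \cite[Chapter XI]{Ne}. The proof is the classical one, and is short, so we include it.
\begin{lemma}
\label{lem:gross}
Suppose that $g$ is a non-constant entire function, and that $\psi$ is locally univalent near the rectangle $Q = [x_0,x_1] + i[y_0,y_1]$. Then $\psi([x_0,x_1] + iy)$ is liftable for almost every $y \in [y_0,y_1]$.
\end{lemma}
\begin{proof}
After subdividing $Q$, we can assume that $\psi$ is univalent. We ignore the countably many $y$ for which the curve contains a critical value. It is enough to consider countably many branches $h$ of $g^{-1} \circ \psi$, each bounded on a small square $Q' \subset Q$. Fix one of these, and continue it as far as possible in $Q$ along each horizontal line through $Q'$. This gives a holomorphic function $h$ on an open set $G \subset Q$, and $h$ is univalent since $g \circ h = \psi$.

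Let $\mu$ be the outer measure of the set of $y$ for which the continuation breaks down. On each of these lines $h$ tends to infinity. Hence, for all large $\rho$, the set $\{\zeta \in G : |h(\zeta)| = \rho\}$ has length at least $\mu$. By the Cauchy--Schwarz inequality,
\[
\frac{\mu^2}{2\pi\rho} \leq \int_{h(G) \cap \{|z| = \rho\}} |(h^{-1})'(z)|^2 \, |dz|.
\]
The integral of the right-hand side with respect to $\rho$ is at most the area of $Q$. Thus $\mu = 0$.
\end{proof}
The next lemma is used both in this section and in the next.
\begin{lemma}
\label{lem:crosscut}
Suppose that $\Lambda$ is a piecewise analytic curve, which is either a Jordan curve or a simple curve that tends to infinity in both directions, and that $\Omega$ is an unbounded component of $\C \setminus \Lambda$. Suppose that $\sigma_0$ and $\sigma_1$ are disjoint arcs which start at points $z_0, z_1 \in \Lambda$ and otherwise lie in $\Omega$, and that $\gamma \subset \Omega$ is a curve which meets both arcs. Suppose finally that $g$ is entire, that $g \ne a$ on $\Lambda \cup \sigma_0 \cup \sigma_1 \cup \gamma$, and that there are $A, C \geq 0$ such that:
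\begin{enumerate}[(i)]
\item $\Delta_a(g(\Lambda_0)) \geq A$ whenever $\Lambda_0$ is an arc of $\Lambda$ with endpoints $z_0$ and $z_1$, traversed with $\Omega$ on its right;
\item $|\Delta_a(g(s))| \leq C$ whenever $s$ is a subarc of $\sigma_0$ or $\sigma_1$.
\end{enumerate}
Then $\gamma$ contains an arc $\gamma'$, joining $\sigma_0$ to $\sigma_1$, such that $|\Delta_a(g(\gamma'))| \geq A - 2C$.
\end{lemma}
\begin{proof}
Choose an arc $\gamma' \subset \gamma$ which joins $\sigma_0$ to $\sigma_1$, and meets these arcs only at its endpoints. Together with initial pieces of $\sigma_0$ and $\sigma_1$, it forms a crosscut of $\Omega$ from $z_0$ to $z_1$. This crosscut, together with an arc $\Lambda_0$ of $\Lambda$, is the boundary of a bounded Jordan domain $W \subset \Omega$.

Give $\partial W$ the positive orientation. Then $\Delta_a(g(\partial W)) \geq 0$, by the argument principle. The arc $\Lambda_0$ is now traversed with $\Omega$ on its left, and so it contributes at most $-A$. The pieces of $\sigma_0$ and $\sigma_1$ contribute at most $2C$. Hence $\gamma'$ contributes at least $A - 2C$.
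\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:spiral}]
By hypothesis, there is a continuum $E \subset g^{-1}(U)$ that contains at least $2N$ solutions of $g(z) = a$. Let $\phi$ be a conformal map from the unit disc onto $U$, with $\phi(0) = a$. By Lemma~\ref{lem:gross}, with $\psi(\zeta) = \phi(e^{i\zeta})$, we can choose $r < 1$ so that $D := \phi(D(0,r))$ contains $g(E)$ and $\partial D$ is liftable.

Let $D'$ be the component of $g^{-1}(D)$ containing $E$, and let $\Lambda$ be a component of $g^{-1}(\partial D)$ that meets $\partial D'$. Since $\partial D$ is liftable, $g : \Lambda \to \partial D$ is a covering map, and $\Lambda$ is either an analytic Jordan curve or a simple analytic curve that tends to infinity in both directions. Points close to $\Lambda$ on one side lie in $D'$, and those on the other side are mapped outside $\overline{D}$. Let $\Omega$ be the component of $\C \setminus \Lambda$ on this second side.

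If $\Lambda$ is a Jordan curve then, by the argument principle, its interior is mapped into $D$ and so is equal to $D'$. In this case the covering has degree at least $2N$. If $\Lambda$ is not a Jordan curve, then the covering has infinite degree. In both cases $\Omega$ is unbounded.

Next we apply Lemma~\ref{lem:gross} with $\psi(\zeta) = a + e^\zeta$. We obtain $v \in V \cap B$, and $w \in [a,v] \cap \partial D$, such that the segment $\sigma := [w,v]$ is liftable and meets $\overline{D}$ only at $w$. Choose preimages $z_0, z_1 \in \Lambda$ of $w$ such that each arc of $\Lambda$ joining them is mapped at least $N$ times around $\partial D$. Let $\sigma_0$ and $\sigma_1$ be the lifts of $\sigma$ that start at these points. They are disjoint, and lie in $\Omega$ apart from their initial points.

The final points of $\sigma_0$ and $\sigma_1$ lie in $g^{-1}(V)$. This set is connected and does not meet $\Lambda$, so these points can be joined by a curve $\gamma \subset g^{-1}(V) \cap \Omega$. If $\Lambda$ is traversed with $\Omega$ on its right, then $g(\Lambda)$ runs anticlockwise around $\partial D$. Also, $\arg(z-a)$ is constant on $\sigma$. Hence Lemma~\ref{lem:crosscut} applies with $A = 2\pi N$ and $C = 0$. The resulting curve $g(\gamma')$ lies in $V$, has both endpoints on $\sigma \subset B$, and satisfies $|\Delta_a(g(\gamma'))| \geq 2\pi N$, as required.
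\end{proof}

\section{Proof of Theorem~\ref{theo:nospiral}}
\label{S:nospiral}
We first describe the plan of the proof. We fix a point $a \in U$, and an arc $\sigma$ from $U$ to the barrier. A curve in $V$ is thought of as long if its endpoints lie on $\sigma$ and it winds many times around $a$. Since $a$ has two preimages in $U$, a long curve has a subcurve whose image winds about twice as often. The endpoints of this image need not lie on $\sigma$. However, the barrier allows only a bounded amount of winding between visits to $\sigma$, and so the image contains another long curve. Iterating, we obtain longer and longer curves in the forward orbit of a compact subset of $V$, which is impossible.

Let $X$ be a barrier for $f$, so that $X$ meets neither $U$ nor $V$. Let $c_0$ be the initial point of a curve to infinity in $\C \setminus X$, and let $x$ be a point of $X$ nearest to $c_0$. Since $f$ is open and is not injective on $U$, we can choose $a \in U \setminus \{f(x)\}$ with two distinct preimages in $U$. Let $K \subset U$ be a closed polygonal Jordan domain which has $a$ and these two preimages in its interior, and is such that $f \ne a$ on $\partial K$.

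Choose $c \in [c_0, x)$ so close to $x$ that $[c,x]$ does not meet $K \cup f^{-1}(a)$. Note that there is a curve to infinity in $\C \setminus X$ that starts at $c$. Finally, let $\sigma$ be a polygonal arc from $\partial K$ to $x$ which meets $K$ only at its initial point, does not meet $f^{-1}(a)$, and ends with the segment $[c,x]$.

Our first lemma is the only place where we use the fact that $X$ is not a weak spider's web.
\begin{lemma}
\label{lem:barrier}
For each $\rho > 0$ there exists $C(\rho) > 0$ with the following property. If $\gamma \subset V$ is a curve with endpoints in $D(0,\rho)$, and $\gamma$ does not meet $\sigma$ except possibly at its endpoints, then $|\Delta_a(\gamma)| \leq C(\rho)$.
\end{lemma}
\begin{proof}
By continuity, we can assume that $\gamma$ does not meet $\sigma$ at all. There is a fixed polygonal path from $a$ to $c$ in $K \cup \sigma$. Hence, by Observation~\ref{obs:base}, it is enough to bound $|\Delta_c(\gamma)|$.

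The set $X$ lies in a complementary component of a curve from $c$ to infinity, and such a component is simply connected. Thus there is a continuous branch $L$ of $\log(z-c)$ on $X$. Set $r := \log(\rho + |c|)$. Since $X$ is closed, there exists $b > |\im L(x)|$ such that
\begin{equation}
\label{eq:b}
|\im \zeta| < b, \quad\text{for } \zeta \in L(X) \text{ with } \re \zeta \leq r.
\end{equation}

Suppose, by way of contradiction, that $|\Delta_c(\gamma)| \geq 2b + 2\pi$. Then $\gamma$ has a lift $\tilde{\gamma}$, under $\zeta \mapsto c + e^\zeta$, whose endpoints $\zeta_+$ and $\zeta_-$ satisfy
\[
\re \zeta_\pm \leq r, \qquad \im \zeta_+ \geq b \qquad\text{and}\qquad \im \zeta_- \leq -b.
\]
Since $c \notin X$, we can choose $T > 0$ so that $\tilde{\gamma}$ and $L(X)$ both lie in $\{\re \zeta > -T\}$. We complete $\tilde{\gamma}$ to a closed curve $\Gamma$ by adding horizontal segments from $\zeta_\pm$ to the line $\{\re \zeta = -T-1\}$, together with a segment of that line. Let $Z$ be the union of $L(X)$ and the horizontal segment from $L(x)$ to the point $\zeta_0 := -T + i \im L(x)$.

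The set $Z$ is connected. It does not meet $\tilde{\gamma}$, because it projects into $X \cup [c,x]$. By \eqref{eq:b}, and the choices of $b$ and $T$, it does not meet the rest of $\Gamma$. So the winding number of $\Gamma$ is constant on $Z$. This winding number is $\pm 1$ at $\zeta_0$, since the horizontal half-line to the left of $\zeta_0$ crosses $\Gamma$ exactly once. On the other hand, $X$ is unbounded, and so $Z$ has points of arbitrarily large real part, where the winding number is zero. This contradiction proves the lemma.
\end{proof}
Cutting a curve at its first and last visits to $\sigma$, we obtain the following.
\begin{observation}
\label{obs:trim}
Suppose that $\sigma \subset D(0,\rho)$, and that $\gamma \subset V$ is a curve with endpoints in $D(0,\rho)$ such that $|\Delta_a(\gamma)| > 2C(\rho)$. Then $\gamma$ has a subcurve $\gamma'$, with endpoints on $\sigma$, such that $|\Delta_a(\gamma')| \geq |\Delta_a(\gamma)| - 2C(\rho)$.
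\end{observation}
We can now show that the image of a long curve contains a longer one.
\begin{lemma}
\label{lem:long}
There exists $\Theta > 0$ with the following property. Suppose that $\gamma \subset V$ is a curve with endpoints on $\sigma$, and that $|\Delta_a(\gamma)| \geq \Theta$. Then $f(\gamma)$ contains a curve $\gamma^*$, with endpoints on $\sigma$, such that $|\Delta_a(\gamma^*)| \geq |\Delta_a(\gamma)| + 1$.
\end{lemma}
\begin{proof}
Neither $\sigma$ nor $f(\sigma)$ meets $a$. Hence there exists $C_1 > 0$ such that $|\Delta_a(s)| \leq C_1$ and $|\Delta_a(f(s))| \leq C_1$, for all subarcs $s$ of $\sigma$. Fix $\rho_0$ such that $\sigma \cup f(\sigma) \subset D(0,\rho_0)$, and set
\[
\Theta := 4C_1 + 2C(\rho_0) + 1.
\]

We lift by the covering map $P(\zeta) := a + e^\zeta$ of $\C \setminus \{a\}$. The set $\Lambda := P^{-1}(\partial K)$ is a simple $2\pi i$-periodic curve, and $\Omega := P^{-1}(\C \setminus K)$ is the domain to its right. The lifts of $\sigma$ are disjoint arcs, which are translates of each other. Since $\gamma \subset V$ does not meet $K$, it has a lift $\tilde{\gamma} \subset \Omega$. This joins some lift $\sigma_0$ of $\sigma$ to $\sigma_1 := \sigma_0 + 2\pi i n$, where $n \in \Z$ and
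\[
2\pi |n| \geq |\Delta_a(\gamma)| - C_1 > 0.
\]

Consider the arc of $\Lambda$ between the initial points of $\sigma_0$ and $\sigma_1$, traversed with $\Omega$ on its right. Its image under $P$ runs $|n|$ times anticlockwise around $\partial K$. Since $K$ contains at least two preimages of $a$, we have $\Delta_a(f(\partial K)) \geq 4\pi$. Note also that $f \ne a$ on $\gamma$, because $f(\gamma) \subset V$. We can therefore apply Lemma~\ref{lem:crosscut} with $g = f \circ P$, $A = 4\pi|n|$ and $C = C_1$. Projecting the arc that this gives, we obtain a curve $\gamma' \subset \gamma$, with endpoints on $\sigma$, such that
\[
|\Delta_a(f(\gamma'))| \geq 4\pi|n| - 2C_1 \geq 2|\Delta_a(\gamma)| - 4C_1 \geq |\Delta_a(\gamma)| + 2C(\rho_0) + 1.
\]
The curve $f(\gamma')$ lies in $V$ and has its endpoints in $D(0,\rho_0)$. The result follows from Observation~\ref{obs:trim}.
\end{proof}

It remains to iterate this lemma. Let $\theta$ be a continuous branch of $\arg(z-a)$ on $V$. Then $\Delta_a(\gamma)$ is the difference between the values of $\theta$ at the ends of $\gamma$, for each curve $\gamma \subset V$.

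Suppose, by way of contradiction, that $\theta$ is unbounded on a bounded subset of $V$. By Observation~\ref{obs:trim} there is a curve $\gamma_0 \subset V$, with endpoints on $\sigma$, such that $|\Delta_a(\gamma_0)| \geq \Theta$. By Lemma~\ref{lem:long} and induction, there are curves $(\gamma_k)_{k \geq 0}$ such that, for each $k \geq 0$:
\begin{enumerate}[(I)]
\item $\gamma_k \subset f^k(\gamma_0)$;\label{en:orbit}
\item the endpoints of $\gamma_k$ lie on $\sigma$;\label{en:ends}
\item $|\Delta_a(\gamma_k)| \geq \Theta + k$.\label{en:wind}
\end{enumerate}

By the classification of invariant Fatou components \cite[Theorem 6]{Be93}, there are three cases. First, $V$ may be a Siegel disc. Then all the curves $\gamma_k$ lie in a compact subset of $V$, by (\ref{en:orbit}). Since $\theta$ is bounded on this set, we have a contradiction to (\ref{en:wind}).

Second, the iterates may tend to infinity locally uniformly in $V$. Then (\ref{en:orbit}) and (\ref{en:ends}) are incompatible for large $k$.

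Third, the iterates may tend locally uniformly in $V$ to a point $\xi \in \overline{V}$. Note that $\xi \ne a$. Let $E \subset V$ be a continuum containing $\gamma_0 \cup f(\gamma_0)$. For large $k_0$, the set $\bigcup_{k \geq k_0} f^k(E)$ is a connected subset of $V \cap D(\xi, |\xi - a|)$. On this set $\theta$ agrees with a continuous branch of $\arg(z-a)$ on the disc, and so varies by at most $\pi$. This again contradicts (\ref{en:wind}), and the proof of Theorem~\ref{theo:nospiral} is complete.

\section{Proofs of Theorem~\ref{theo:barrier} and Theorem~\ref{theo:main}}
\label{S:main}
We use the following consequence of a theorem of Heins \cite{He}; see also \cite[Theorem 1]{Bo}.
\begin{lemma}
\label{lem:heins}
Suppose that $U$ is an invariant Fatou component of a {\tef} $f$. Then either $f : U \to U$ is a proper map of finite degree, or $f$ takes every value in $U$, with at most one exception, infinitely often in $U$.
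\end{lemma}
\begin{proof}[Proof of Theorem~\ref{theo:barrier}]
Suppose that $U \ne V$ is a Fatou component of period $p$ on which $f^p$ is not injective. A barrier for $f$ is also a barrier for $f^p$, and $V$ is completely invariant under $f^p$. So we can assume that $p = 1$.

By Lemma~\ref{lem:heins}, there exists $a \in U$ with the following property. For each $N \in \N$ there is an iterate $g$ of $f$ such that $g(z) = a$ has at least $2N$ solutions in $U$, counted with multiplicity. Indeed, if $f : U \to U$ is proper, then $f^n : U \to U$ has degree at least $2^n$, and otherwise we can take $g = f$.

For each such iterate, $g^{-1}(V) = V$ is connected, and $U$ lies in one component of $g^{-1}(U)$. We apply Theorem~\ref{theo:spiral} to each of these iterates, always with the same disc $B$. It follows that $V$ spirals around $U$, which contradicts Theorem~\ref{theo:nospiral}.
\end{proof}

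To deduce Theorem~\ref{theo:main} we need a supply of barriers. Set $M(r) := \max_{|z|=r} |f(z)|$, and suppose that $R>0$ is such that $M(r) > r$, for $r \geq R$. The set
\[
A_R(f) := \{ z \in \C : |f^n(z)| \geq M^n(R), \text{ for } n \geq 0 \}
\]
is a subset of the fast escaping set. We need the following facts about it; see \cite[Theorem 1.1]{Fast} and \cite[Lemma 4]{BH}.
\begin{lemma}
\label{lem:fast}
The set $A_R(f)$ is closed and non-empty, all its components are unbounded, and it meets no periodic Fatou component.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Picard's theorem, $f$ is not injective on a completely invariant Fatou component. So the last statement of the theorem follows from the one before it. By Theorem~\ref{theo:barrier}, we only have to find a barrier in each case.

Suppose that (\ref{it:bounded}) holds. Choose $R$ so large that $|f| < M(R)$ on a curve to infinity. This curve does not meet $A_R(f)$, and so any component of $A_R(f)$ is a barrier, by Lemma~\ref{lem:fast}. Note that if $f \in \B$ and $R'$ is large, then each component of $\{|f| > R'\}$ is bounded by a simple curve that tends to infinity in both directions \cite[Section 2]{EL}. Thus functions in $\B$ do satisfy (\ref{it:bounded}).

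Suppose that (\ref{it:real}) holds. Then $A_R(f)$ is symmetric in the real line. The image of a component of $A_R(f)$ under the map $x + iy \mapsto x + i|y|$ is a closed, connected, unbounded subset of $A_R(f)$. It lies in a half-plane, and so it is a barrier.

For the remaining cases, note that $V$ is unbounded. It follows from \cite[Theorem 3.1]{Ba84} that all Fatou components are simply connected, and so $J(f) \cup \{\infty\}$ is a continuum. By the boundary bumping theorem \cite[Chapter V]{Na}, all components of $J(f)$ are unbounded.

Suppose that (\ref{it:curve}) holds. If $F(f)$ contains a curve to infinity, then any component of $J(f)$ is a barrier. If $J(f)$ contains a curve to infinity, then it contains a simple one. The complement of a simple curve to infinity contains another curve to infinity, and so we again have a barrier.

Suppose finally that (\ref{it:periodic}) holds. After an affine conjugation, we can assume that $J(f) + 2\pi i = J(f)$. It is enough to find a closed, connected, unbounded subset of $J(f)$ in a half-plane. Set $H := \{\re z \geq 0\}$. We can assume that there are points $z_k \in J(f)$ with $\re z_k > k$, for $k \in \N$, and that the component $E_k$ of $J(f) \cap H$ containing $z_k$ is bounded, since otherwise we are done. By the boundary bumping theorem, $E_k$ meets $\partial H$. Translating, we can assume that $E_k$ meets $[0, 2\pi i]$. A subsequence of $(E_k)$ converges, in the Hausdorff metric on the sphere, to a continuum $E \subset (J(f) \cap H) \cup \{\infty\}$ which contains both $\infty$ and a finite point. Each component of $E \setminus \{\infty\}$ is closed in $\C$ and unbounded, and so is a barrier.
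\end{proof}

\begin{remark}\normalfont
It follows that a function with a barrier has zero, one or infinitely many Fatou components. For, if there are only finitely many, then $f$ permutes them, and so they are all completely invariant under some iterate of $f$.
\end{remark}

\section{Proof of Theorem~\ref{theo:cstar}}
\label{S:cstar}
Suppose that $f$ is a transcendental self-map of $\Cstar$. A \emph{lift} of $f$ is an entire function $g$ such that $\exp \circ g = f \circ \exp$. Such a function is transcendental, is unique up to the addition of a multiple of $2\pi i$, and satisfies
\begin{equation}
\label{eq:index}
g(z + 2\pi i) = g(z) + 2\pi i n, \quad\text{for } z \in \C,
\end{equation}
for some $n \in \Z$. By a theorem of Bergweiler \cite{Be95}, we have $J(g) = \exp^{-1}(J(f))$. In particular, every lift of every iterate of $f$ satisfies Theorem~\ref{theo:main}(\ref{it:periodic}).

Let $V$ be a completely invariant Fatou component of $f$, and set $\tilde{V} := \exp^{-1}(V)$. Then $g^{-1}(\tilde{V}) = \tilde{V}$, and the components of $\tilde{V}$ are Fatou components of $g$.

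Suppose first that $V$ does not separate $0$ from $\infty$. Then the components of $\tilde{V}$ are the distinct translates $V_k := V_0 + 2\pi i k$, for $k \in \Z$, of a domain $V_0$. Choose the lift $g$ so that $g(V_0) \subset V_0$. By \eqref{eq:index} we have $g(V_k) \subset V_{nk}$, for $k \in \Z$. Since $g$ cannot omit the open set $V_1$, and $g^{-1}(V_1) \subset \tilde{V}$, we deduce that $n = \pm 1$. It follows that every $V_k$ is completely invariant under $g^2$, which contradicts Theorem~\ref{theo:main}.

Hence $V$ separates $0$ from $\infty$, and so $\tilde{V}$ is connected. Now let $U \ne V$ be a Fatou component of $f$ of period $p$. By Picard's theorem, $V$ accumulates at both $0$ and $\infty$, and so $U$ does not separate these points. Thus the exponential maps each component $\tilde{U}$ of $\exp^{-1}(U)$ bijectively onto $U$. Choose a lift $h$ of $f^p$ such that $h(\tilde{U}) \subset \tilde{U}$. Since $\tilde{V}$ is a completely invariant Fatou component of $h$, Theorem~\ref{theo:main} shows that $h$ is injective on $\tilde{U}$. Hence $f^p$ is injective on $U$. In particular, by Picard's theorem again, $U$ is not completely invariant. \qed

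\begin{thebibliography}{EMS20}

\bibitem[Ba70]{Ba70} I.~N. Baker, \emph{Completely invariant domains of entire functions}, Mathematical Essays Dedicated to A.~J. Macintyre, Ohio Univ. Press, 1970, 33--35.

\bibitem[Ba75]{Ba75} I.~N. Baker, \emph{The domains of normality of an entire function}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{1} (1975), 277--283.

\bibitem[Ba84]{Ba84} I.~N. Baker, \emph{Wandering domains in the iteration of entire functions}, Proc. London Math. Soc. (3) \textbf{49} (1984), 563--576.

\bibitem[Be93]{Be93} W. Bergweiler, \emph{Iteration of meromorphic functions}, Bull. Amer. Math. Soc. (N.S.) \textbf{29} (1993), 151--188.

\bibitem[Be95]{Be95} W. Bergweiler, \emph{On the Julia set of analytic self-maps of the punctured plane}, Analysis \textbf{15} (1995), 251--256.

\bibitem[BH99]{BH} W. Bergweiler and A. Hinkkanen, \emph{On semiconjugation of entire functions}, Math. Proc. Cambridge Philos. Soc. \textbf{126} (1999), 565--574.

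\bibitem[Bo99]{Bo} A. Bolsch, \emph{Periodic Fatou components of meromorphic functions}, Bull. London Math. Soc. \textbf{31} (1999), 543--555.

\bibitem[EL92]{EL} A.~E. Eremenko and M.~Yu. Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier (Grenoble) \textbf{42} (1992), 989--1020.

\bibitem[EMS19]{EMS} V. Evdoridou, D. Mart\'i-Pete and D.~J. Sixsmith, \emph{Spiders' webs in the punctured plane}, arXiv:1901.05276.

\bibitem[He57]{He} M. Heins, \emph{Asymptotic spots of entire and meromorphic functions}, Ann. of Math. (2) \textbf{66} (1957), 430--439.

\bibitem[Hi94]{Hi94} A. Hinkkanen, \emph{Completely invariant components in the punctured plane}, New Zealand J. Math. \textbf{23} (1994), 65--69.

\bibitem[Na92]{Na} S.~B. Nadler, Jr., \emph{Continuum theory: an introduction}, Marcel Dekker, 1992.

\bibitem[Ne70]{Ne} R. Nevanlinna, \emph{Analytic functions}, Springer, 1970.

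\bibitem[ORS19]{ORS} J.~W. Osborne, P.~J. Rippon and G.~M. Stallard, \emph{The iterated minimum modulus and conjectures of Baker and Eremenko}, J. Anal. Math. \textbf{139} (2019), 521--558.

\bibitem[RGS19]{RS19} L. Rempe-Gillen and D.~J. Sixsmith, \emph{On connected preimages of simply-connected domains under entire functions}, Geom. Funct. Anal. \textbf{29} (2019), 1579--1615.

\bibitem[RS12]{Fast} P.~J. Rippon and G.~M. Stallard, \emph{Fast escaping points of entire functions}, Proc. London Math. Soc. (3) \textbf{105} (2012), 787--820.

\end{thebibliography}
\end{document}
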